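\documentclass[12pt, reqno]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\define}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Realization spaces of diameter graphs]{Realization spaces of three-dimensional diameter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel showed that a finite set in Euclidean $3$-space determines a centrally symmetric drawing of the double covering of its diameter graph, and Dam\'asdi recently found which graphs occur.
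We prove that for any such drawing of a connected graph with $n$ vertices, $e$ edges and minimum degree at least $2$, the sets that produce it form, up to rigid motions, a space homeomorphic to $\R^{3n-6-e}$.
It follows that the Reuleaux polyhedra of a given combinatorial type form an open ball, and that one of them has all the symmetries of the type.
\end{abstract}

\maketitle

Let $S$ be a finite set of diameter $1$ in $\R^3$.
Its \define{diameter graph} has vertex set $S$ and an edge for each pair of points at distance $1$.
Gr\"unbaum \cite{Grunbaum}, Heppes \cite{Heppes} and Straszewicz \cite{Str} confirmed V\'azsonyi's conjecture that there are at most $2|S|-2$ edges.
If equality holds, then $S$ is \define{extremal}, and the intersection of the unit balls around its points is a \define{Reuleaux polyhedron}.

Swanepoel \cite{Swanepoel} gave a topological reason for this bound.
The \define{double covering} $\widetilde G$ of a simple graph $G$ has a red vertex $x_r$ and a blue vertex $x_b$ for each vertex $x$, and edges $x_ry_b$ and $x_by_r$ for each edge $xy$.
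A \define{symmetric drawing} of $G$ is a centrally symmetric drawing of $\widetilde G$ on the unit sphere $\Sphere^2$, without crossings, in which $x_b=-x_r$ for all $x$.
\begin{theorem}[Swanepoel]\label{old}
Every diameter graph in $\R^3$ has a symmetric drawing.
\end{theorem}
His drawing is determined by $S$.
Suppose that all degrees are at least $2$.
Let $R(x)$ be the spherical convex hull of the unit vectors $y-x$, where $y$ runs through the neighbours of $x$, and let $B(x)=-R(x)$.
These polygons, some of which may be arcs, are pairwise disjoint, except that $R(x)\cap B(y)=\{y-x\}$ when $xy$ is an edge \cite[Lemmas~1 and~2]{Swanepoel}.
The \define{drawing of $S$} is obtained by joining a point $x_r$ in the relative interior of each $R(x)$ to the points $y-x$, and adding the antipodal arcs.

Dam\'asdi \cite{Damasdi} recently proved a converse: a graph with at least one edge is a diameter graph in $\R^3$ if and only if it is a subgraph of a simple non-bipartite quadrangulation of the projective plane, and each such quadrangulation, with its embedding, comes from an extremal set.
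This settled conjectures of Kupitz, Martini and Perles \cite{KMP} and of Montejano, Pauli, Raggi and Rold\'an-Pensado \cite{MPRR}.

Here we determine the space of \emph{all} sets with a given drawing.
A \define{type} is a symmetric drawing of a connected graph of minimum degree at least $2$, taken up to orientation-preserving homeomorphisms of $\Sphere^2$ that commute with the antipodal map and respect the names of the vertices.
We denote a type and its graph by the same letter.
If $G$ is not bipartite, the type amounts to the cyclic orders of the edges at the red vertices.
If $G$ is bipartite, then $\widetilde G$ consists of two copies of $G$, and the type also records which face lies between them.
A \define{realization} of a type $G$ is a set of diameter $1$, labelled bijectively by the vertices of $G$, whose diameter graph is exactly $G$ and whose drawing has the given type.
Let $\M(G)$ be the space of realizations modulo orientation-preserving isometries of $\R^3$.

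\begin{theorem}\label{maintheorem}
For any type $G$ with $n$ vertices and $e$ edges, $\M(G)$ is homeomorphic to $\R^{3n-6-e}$.
\end{theorem}

In this notation, Dam\'asdi's realization theorem says that $\M(G)\neq\emptyset$ when $e=2n-2$.
We do not use it, and so obtain a second proof.
To our knowledge, it was not known that $\M(G)$ is connected.

\begin{corollary}
Any two sets of the same type can be deformed into each other without gaining or losing a diameter.
The extremal $n$-point sets of any one type form, up to rigid motions, an open ball of dimension $n-4$.
\end{corollary}

The type of an extremal set carries the same information as the oriented face structure of its Reuleaux polyhedron \cite{Damasdi}.
Thus the corollary is the analogue for Reuleaux polyhedra of Steinitz's theorem that the realization space of a convex $3$-polytope is an open ball (see \cite{RG}).
We also obtain the analogue of Mani's theorem \cite{Mani}.
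A \define{symmetry} of a type is a permutation of its vertices that takes it to itself or to its mirror image.

\begin{corollary}\label{symmetric}
Any type with $n$ vertices and $2n-2$ edges has a realization in which all its symmetries are induced by isometries of $\R^3$.
\end{corollary}

Some condition on the degrees is needed in Theorem~\ref{maintheorem}.
If two leaves are attached to one vertex of a regular tetrahedron, then they may be any two distinct points of an open spherical Reuleaux triangle, and the space of such pairs is not simply connected.
We do not treat disconnected graphs.

As in Steinitz's proof, we simplify the graph by moves of $Y$--$\Delta$ kind.
In the projective plane these moves preserve the \define{odd girth}, the length of a shortest odd cycle, and so leave infinitely many irreducible cases.
The main new step is a decomposition of $\M(G)$ that permits induction on the odd girth.

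\begin{proof}[Proof of Theorem~\ref{maintheorem}]
A \define{cell} is a space homeomorphic to $\R^d$ for some $d\geq0$; in particular it is nonempty.
We shall see after Lemma~\ref{local} that $\M(G)$ is a manifold of dimension $3n-6-e$, so we only have to show that it is a cell.

We work on the sphere, and whenever we change a drawing we also make the antipodal change.
Each face is a disc different from its antipodal image, except that a bipartite type has one annular face.
A \define{quadrilateral} is a disc face with a boundary walk of length $4$, and a \define{quadrangulation} is a type in which all faces are quadrilaterals.
By Euler's formula the \define{deficiency} $2n-2-e$ is nonnegative, and it vanishes exactly for quadrangulations.

A \define{corner} $\kappa=(a,c,b)$ of a face $F$ is a visit of a boundary walk of $F$ to a vertex $c$, where $a$ and $b$ are the vertices next to this visit.
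To \define{cut} $\kappa$ is to put a new vertex $z$ in $F$ and join it to $a$ and $b$, so that $acbz$ is a quadrilateral.
We write $G_\kappa$ for the new type and $F'$ for what remains of $F$.
A \define{chord} is an arc in $F'$, taken up to isotopy, from $z$ to a vertex of the opposite colour other than $a$, $b$ and $-z$, that does not cross its antipodal image.
Let $\Delta(\kappa)$ be the simplicial complex of those sets $\sigma$ of chords that end at distinct vertices and can be drawn, together with their antipodal images, without crossings.
Adding them to $G_\kappa$ gives a type $G_\kappa+\sigma$, whose deficiency is that of $G$ minus $|\sigma|$.
If $F$ is a disc bounded by a cycle of length $2j\geq6$, then $\Delta(\kappa)$ is a simplex with $j-2$ vertices.

A complex is a \define{cone} if some vertex, called an \define{apex}, can be added to every simplex.
A complex \define{reduces to} a vertex $y$ if the other vertices can be deleted one by one, in such a way that the link of each is a cone at the time of its deletion.
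(These are the strong collapses of \cite{BM}.)
Any cone reduces to its apex.
We postpone the proofs of the next three lemmas.

\begin{lemma}\label{product}
For any corner $\kappa$, $\M(G_\kappa)$ is homeomorphic to $\M(G)\times\R$.
\end{lemma}

\begin{lemma}\label{chords}
Suppose that $\Delta(\kappa)$ reduces to a chord $y$, and that $\M(G_\kappa+\sigma)$ is a cell for each nonempty $\sigma\in\Delta(\kappa)$ other than $\{y\}$.
Then $\M(G)$ is homeomorphic to $\M(G_\kappa+\{y\})$.
\end{lemma}

\begin{lemma}\label{goodcorner}
Any type that is not a quadrangulation has a corner $\kappa$ such that $\Delta(\kappa)$ reduces to a chord.
\end{lemma}

Let $k\geq 3$ be odd, and suppose that the theorem holds for all types of odd girth less than $k$.
We prove it for odd girth $k$ in four steps.

\emph{Step 1: the cycle $C_k$.}
The space $\M(C_3)$ is a point.
Let $k\geq5$, and let $\kappa=(a,c,b)$ be any corner of $C_k$.
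A chord gives either the edge $zc$, which lies in a triangle, or a diagonal of the $k$-cycle in which $z$ replaces $c$.
In both cases there is an odd cycle shorter than $k$.
Hence $\M((C_k)_\kappa+\sigma)$ is a cell for all nonempty $\sigma$ in the simplex $\Delta(\kappa)$, and by Lemma~\ref{chords} so is $\M(C_k)$.

\emph{Step 2: one quadrangulation.}
Let $D$ be one of the two faces of $C_k$.
By drawing inside $D$ we construct types $G_k=C_k,G_{k-1},\dots,G_2$ such that each $\M(G_j)$ is a cell.
The faces of $G_j$ in $D$ will be quadrilaterals, apart from one face $F_j$.
This face will be bounded by a cycle $v_0v_1\dots v_{2j-1}$, with indices modulo $2j$, that satisfies
\begin{equation}\label{tight}
\dist(v_{i+j},-v_i)\leq k-j\quad\text{for all $i$},
\end{equation}
where $\dist$ is distance in the double covering.
This holds for $j=k$.
A \define{shortcut} is a path from $v_i$ to $v_l$ of length less than $l-i$, where $i<l\leq i+j$.
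By \eqref{tight}, an extension of $G_j$ with a shortcut has $\dist(v_i,-v_i)<k$, hence odd girth less than $k$.

Suppose that $G_j$ has been constructed and $j\geq3$.
Put $w_0=v_{-1}$.
For $i=1,\dots,j-2$ in turn, cut the corner $(w_{i-1},v_{i-1},v_i)$ of what remains of $F_j$, and call the new vertex $w_i$.
Let $\kappa$ be the last of these corners, and $H$ the type just before it is cut.
By Lemma~\ref{product}, $\M(H)$ is a cell.
A chord from $z=w_{j-2}$ ends at $v_j$, or at some $v_l$ with $j+2\leq l\leq 2j-2$, or at some $w_i$ with $0\leq i\leq j-5$.
In the second case $v_{j-2}zv_l$ is a shortcut.
In the third case $w_0\dots w_izv_{j-2}$ is a shortcut from $v_{-1}$ to $v_{j-2}$, as its length is at most $j-3$.
Therefore Lemma~\ref{chords} applies with $y$ the chord $zv_j$, and for $G_{j-1}:=H_\kappa+\{y\}$ the space $\M(G_{j-1})$ is a cell.

Put $w_{j-1}=v_j$.
The face $F_{j-1}$ is bounded by $w_0\dots w_{j-1}v_{j+1}\dots v_{2j-2}$, and on this cycle $w_i$ is opposite to $v_{i+j}$.
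Since $w_i$ is adjacent to $v_i$, we have $\dist(v_{i+j},-w_i)\leq k-j+1$.
Together with central symmetry, this gives \eqref{tight} for $F_{j-1}$.
We end with a quadrangulation $Q_k:=G_2$.

\emph{Step 3: all quadrangulations.}
Let $Q$ be a quadrangulation of odd girth $k$.
We use induction on the number of vertices.
Suppose first that some vertex $z$ has degree $2$, with faces $acbz$ and $azby$.
Then $c\neq y$, since otherwise these two faces would fill the sphere.
Thus $Q=H_\kappa$ for a smaller quadrangulation $H$.
It has the same odd girth, since $c$ can replace $z$ in any walk, and we are done by Lemma~\ref{product}.

Suppose next that all degrees are at least $3$.
If $x$ has degree $3$, then the vertices opposite to $x$ in its three faces are distinct, since otherwise a neighbour of $x$ would have degree $2$.
Deleting $x$ therefore gives a type $H$ with a face bounded by a $6$-cycle.
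To \define{flip} $x$ is to replace it by a vertex joined to the other three vertices of this cycle.
This gives a quadrangulation $Q'$.
The graphs $Q$, $H$ and $Q'$ have the same odd girth, since a walk through the middle of the hexagon can be rerouted along its boundary without changing its length.
For each corner $\kappa$ of the hexagon, $\Delta(\kappa)$ is a single vertex.
By Lemma~\ref{chords}, applied to two consecutive corners, both $\M(Q)$ and $\M(Q')$ are homeomorphic to $\M(H)$.
The step is now completed by the following lemma, also proved below.

\begin{lemma}\label{flips}
Any quadrangulation of odd girth $k$ can be changed either into a quadrangulation with a vertex of degree $2$ or into a relabelled copy of $Q_k$ by a sequence of flips, each applied to a quadrangulation of minimum degree at least $3$.
\end{lemma}

\emph{Step 4: all types.}
Let $G$ have odd girth $k$.
We use induction on the deficiency, starting with Step~3.
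If $G$ is not a quadrangulation, take $\kappa$ as in Lemma~\ref{goodcorner}.
For nonempty $\sigma$, the type $G_\kappa+\sigma$ has smaller deficiency and odd girth at most $k$, so $\M(G_\kappa+\sigma)$ is a cell.
By Lemma~\ref{chords}, so is $\M(G)$.

This proves the theorem for all types that are not bipartite.
A bipartite type is never a quadrangulation, so one more induction on the deficiency, exactly as in Step~4, deals with the bipartite types.
\end{proof}

The proofs of Lemmas~\ref{product} and \ref{chords} need three more lemmas.
In the first, part~(a) comes from the calculation in \cite[Lemma~3]{Swanepoel}, and part~(b) was proved for extremal sets in \cite{Damasdi}.

\begin{lemma}\label{local}
Let the diameter graph of $S$ have minimum degree at least $2$.
\begin{enumerate}
\item[(a)] For each $x\in S$, the vectors $y-x$ with $y$ a neighbour of $x$ are the vertices of $R(x)$, and any three or fewer of them are linearly independent.
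\item[(b)] The squared lengths of the edges, as functions on $(\R^3)^{|S|}$, have linearly independent differentials at $S$.
\item[(c)] Let $H$ be a connected subgraph of minimum degree at least $2$.
The type that the drawing of $S$ induces on $H$ depends only on the points of $H$.
It is unchanged by small perturbations that keep the diameter and the lengths of the edges of $H$ equal to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y_i$ be the neighbours of $x$.
The angles between the vectors $y_i-x$ are at most $\pi/3$, so these vectors lie in an open hemisphere.
It is enough to show that none of them is in the spherical convex hull of the others.
Let $u=\sum_i\lambda_i(y_i-x)$ be a unit vector, with all $\lambda_i\geq0$ and at least two of them positive.
Then $\sum_i\lambda_i>1$.
Any $w\in S\setminus\{x\}$ satisfies $2\ipr{w-x}{y_i-x}\geq\norm{w-x}^2$, hence
\[\norm{w-(x+u)}^2\leq 1+\Bigl(1-\sum_i\lambda_i\Bigr)\norm{w-x}^2<1.\]
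Thus $x+u$ is not a point of $S$ of degree at least $2$.

(b) A dependence assigns numbers $\omega_{xy}$ to the edges such that $\sum_y\omega_{xy}(y-x)=0$ for all $x$.
By (a), the edges with $\omega_{xy}\neq0$ form a graph of minimum degree at least $4$.
If there were such edges, their ends would violate V\'azsonyi's bound.

(c) The edges of $H$ alone generate polygons $R_H(x)\subseteq R(x)$, and we may move each $x_r$ inside $R(x)$ to the normalized sum of the vertices of $R_H(x)$ without changing the type of $H$.
The resulting drawing has no crossings, and depends only on the points of $H$, and continuously so.
\end{proof}

Fix a path with three vertices in a type $G$.
In any realization they are not collinear.
We identify $\M(G)$ with the set of realizations in which the first lies at the origin, the second on a fixed ray from the origin, and the third in a fixed half-plane bounded by the line of that ray.
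By (b) and (c), $\M(G)$ is a smooth manifold of dimension $3n-6-e$, if it is not empty.
It is semialgebraic, being a union of components of a semialgebraic set.

Now let $S$ realize $G$, and let $\kappa=(a,c,b)$ be a corner of a face $F$.
Passing to the antipodal corner if necessary, we take $c$ to be red, and we use the same letters for vertices of $\widetilde G$ and the corresponding points of $S$.
The arc $A$ from $a-c$ to $b-c$ is a side of $R(c)$.
The corner determines a side of the great circle through $A$, namely the one on which $F$ continues beyond $R(c)$.
(If $c$ has degree $2$, its two corners determine the two sides.)
Let $t$ be the unit normal of this great circle that points to the other side.
By Lemma~\ref{local}(a),
\begin{equation}\label{inward}
\ipr{t}{w-c}>0\quad\text{for each neighbour $w\neq a,b$ of $c$.}
\end{equation}

The points at distance $1$ from $a$ and $b$ form a circle through $c$, with tangent $t$ at $c$ and radius at least $\sqrt3/2$.
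Let $z(s)$ be the point reached from $c$ by moving along this circle through the angle $s$, starting in the direction $t$.
Call $s$ \define{free} if $z(s)\notin S$ and $\norm{z(s)-w}<1$ for all $w\in S\setminus\{a,b\}$.
By \eqref{inward}, all small $s>0$ are free.
Let $s_0=s_0(S)$ be the least positive number that is not free.
Since $\norm{z(\pi)-c}>1$, we have $s_0<\pi$.
We call the motion of $z(s)$ for $0\leq s\leq s_0$ the \define{sweep} from $\kappa$.

\begin{lemma}\label{sweep}
The sweep has the following properties.
\begin{enumerate}
\item[(a)] If $0<s<s_0$, then $S\cup\{z(s)\}$ realizes $G_\kappa$.
\item[(b)] If $F$ is a quadrilateral $acby$, then $z(s_0)=y$.
Otherwise $z(s_0)\notin S$, and $S\cup\{z(s_0)\}$ realizes $G_\kappa+\sigma$ for some nonempty $\sigma\in\Delta(\kappa)$.
\item[(c)] Each realization of $G_\kappa$, or of $G_\kappa+\sigma$ with $\sigma\neq\emptyset$, arises from a realization of $G$ as in {\rm(a)} or {\rm(b)}, respectively.
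\item[(d)] The function $s_0$ is continuous on $\M(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The diameter graph is the required one, and by Lemma~\ref{local}(c) the type does not depend on $s$.
So let $s$ be small and $z=z(s)$.
The points $a-c$, $b-c$, $b-z$, $a-z$ are the vertices of a thin spherical rectangle along $A$, on the side determined by $\kappa$.
Its sides lie in the polygons $R(c)$, $B(b)$, $R(z)$, $B(a)$ of $S\cup\{z\}$.
Since the polygons meet only at their vertices, one that met the interior of the rectangle would have a vertex there.
However, the only vertices of the polygons of $S$ on $A$ are its ends, and the only new vertices are $\pm(a-z)$ and $\pm(b-z)$.
Hence for small $s$ no polygon enters the rectangle, and $acbz$ is a quadrilateral that cuts off $\kappa$.

(b) Suppose that $z(s_0)\notin S$.
Then $S\cup\{z(s_0)\}$ has diameter $1$, and by (a) and Lemma~\ref{local}(c), its drawing is that of $G_\kappa$ with at least one further edge at $z$.
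No such edge fits into a quadrilateral, as the double covering is simple and bipartite.
Thus $F'$ and $F$ are not quadrilaterals, and the further edges form a simplex of $\Delta(\kappa)$.

Suppose instead that $z(s_0)=y\in S$.
Then $y\neq c$, and $y$ is adjacent to $a$ and $b$.
When we move backwards from $y$ along the circle, the distances to all other neighbours of $y$ become less than $1$.
By Lemma~\ref{local}(a), these neighbours lie strictly on the side of the plane $aby$ into which we move.
The backward motion is therefore the sweep from a corner $(a,y,b)$.
By (a), for $s$ slightly less than $s_0$ both $acbz$ and $aybz$ are quadrilaterals in the drawing of $S\cup\{z(s)\}$.
The second must be $F'$, so $F$ is the quadrilateral $acby$.

(c) Let $S\cup\{z\}$ realize $G_\kappa+\sigma$, where $\sigma$ may be empty.
By Lemma~\ref{local}(c), $S$ realizes $G$.
In $S\cup\{z\}$, sweep from the corner $(a,z,b)$ of the quadrilateral $acbz$.
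By (b) the moving point $z'$ arrives at $c$, and on the way it is outside $S$ and at distance less than $1$ from each point of $S\setminus\{a,b\}$.
As in (b), the reverse motion is an initial part of the sweep in $S$ from a corner $(a,c,b)$.
Applying (a) to $S\cup\{z\}$ and then deleting $z$, we see that $S\cup\{z'\}$ realizes $G_\kappa$.
Hence this corner is $\kappa$: there is another candidate only if $c$ has degree $2$, and cutting it gives a different cyclic order at $a$.
Thus $z=z(s)$ with $0<s\leq s_0$, and $s=s_0$ exactly when $\sigma\neq\emptyset$.

(d) If $F$ is a quadrilateral, this follows from (b).
Otherwise let $\sigma$ be as in (b), and identify each chord in $\sigma$ with its end $w$.
At $z=z(s_0)$ the vectors $a-z$, $b-z$, $w-z$ are linearly independent by Lemma~\ref{local}(a).
So the derivative of $\norm{z(s)-w}^2$ at $s_0$ is nonzero, hence positive.
By the implicit function theorem, for $S'\in\M(G)$ near $S$, the equation $\norm{z(s)-w}=1$ has a unique solution $s_w(S')$ near $s_0(S)$, and $s_w$ is smooth.
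By \eqref{inward} there is an $\varepsilon>0$ such that all of $(0,\varepsilon]$ is free for all $S'$ near $S$.
Apart from the conditions $\norm{z(s_0)-w}<1$ with $w\in\sigma$, the open conditions that define freeness hold for $S$ throughout $[\varepsilon,s_0]$.
By compactness,
\begin{equation}\label{min}
s_0(S')=\min_{w\in\sigma}s_w(S')\quad\text{for all $S'$ near $S$,}
\end{equation}
which proves continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{product}]
By Lemma~\ref{sweep}, the map $(S,\lambda)\mapsto S\cup\{z(\lambda s_0(S))\}$ is a homeomorphism from $\M(G)\times(0,1)$ onto $\M(G_\kappa)$.
\end{proof}

For the remaining auxiliary lemma we need the following fact.
\begin{itemize}
\item[$(*)$] If a semialgebraic set $N$ is a topological manifold with interior homeomorphic to $\R^d$ and boundary homeomorphic to $\R^{d-1}$, then $N$ is homeomorphic to $\R^{d-1}\times[0,\infty)$.
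\end{itemize}
For $d\neq3$ this holds for all topological manifolds.
It is trivial for $d=1$, and for the other values, where it goes back to Cantrell \cite{Cantrell}, see \cite[Corollary~9.3]{CKS}.
For $d=3$, embed $N$ as a closed semialgebraic subset of a Euclidean space.
By semialgebraic triviality \cite[\S9.3]{BCR}, the part of $N$ outside a large ball is the product of a compact polyhedron $\Sigma$ with a ray.
As this product is a $3$-manifold with boundary, $\Sigma$ is a surface with boundary.
It follows that $N$ is homeomorphic to $K\setminus\Sigma$, where $K$ is a compact $3$-manifold and $\Sigma\subseteq\partial K$.
The interior of $K$ is homeomorphic to $\R^3$, so $K$ is a ball by Alexander's theorem.
Since $\partial K\setminus\Sigma$ is homeomorphic to $\R^2$, the surface $\Sigma$ is a disc, and $(*)$ follows.

Let $\Delta$ be a finite simplicial complex, and write $\one=(1,\dots,1)$.
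A \define{$\Delta$-manifold} is a semialgebraic topological $d$-manifold $W$ without boundary, partitioned into possibly empty semialgebraic sets $W_\sigma$, $\emptyset\neq\sigma\in\Delta$, with the following local structure.
Each point of $W_\sigma$ is the origin of a chart with values in
\[\R^{d-|\sigma|+1}\times(\R^\sigma/\R\one),\]
in which the point with coordinates $(u,(t_w)_{w\in\sigma})$ belongs to $W_\tau$, where $\tau$ is the set of those $w$ for which $t_w$ is least.

\begin{lemma}\label{glue}
Let $W$ be a $\Delta$-manifold, where $\Delta$ reduces to $y$.
If $W_\sigma$ is a cell for each $\sigma\neq\{y\}$, then $W$ is homeomorphic to $W_{\{y\}}$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $\Delta$.
If $y$ is the only one, there is nothing to prove.
Otherwise let $v$ be the first vertex to be deleted, and put
\[N=\bigcup_{\sigma\ni v}W_\sigma,\qquad T=N\setminus W_{\{v\}}.\]
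The charts show that $N$ is closed and $W_{\{v\}}$ is open in $W$.
In the chart at a point of $T$, we may take as coordinates on $\R^\sigma/\R\one$ the number $h=t_v-\min_{w\neq v}t_w$ and the class of $(t_w)_{w\neq v}$ modulo $\R\one$.
Then $N$ is given by $h\leq0$ and $T$ by $h=0$.
Hence $N$ and $W\setminus W_{\{v\}}$ are manifolds with common boundary $T$.
Moreover, $T$ is a $\Lambda$-manifold with pieces $W_{\tau\cup\{v\}}$, where $\Lambda$ is the link of $v$.

Since $\Lambda$ is a cone and all these pieces are cells, $T$ is a cell by induction.
The interior $W_{\{v\}}$ of $N$ is also a cell, so $N$ is a half-space by $(*)$.
Thus $W$ is obtained from $W\setminus W_{\{v\}}$ by attaching $T\times[0,\infty)$ to its boundary.
By the collar theorem \cite{Brown}, $W$ is homeomorphic to the interior $W\setminus N$ of $W\setminus W_{\{v\}}$.
This is a $(\Delta-v)$-manifold, and we apply induction again.
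\end{proof}

\begin{proof}[Proof of Lemma~\ref{chords}]
Since there is a chord, the face of $\kappa$ is not a quadrilateral.
Let $W=\M(G)$, and let $W_\sigma$ consist of those $S$ for which $S\cup\{z(s_0)\}$ realizes $G_\kappa+\sigma$.
By Lemma~\ref{sweep} these sets partition $W$, and deleting $z$ is a homeomorphism from $\M(G_\kappa+\sigma)$ onto $W_\sigma$.
In particular, $W_\sigma$ is semialgebraic.

Let $S\in W_\sigma$.
By \eqref{min} and Lemma~\ref{local}(c), a nearby $S'$ lies in $W_\tau$, where $\tau$ is the set of $w\in\sigma$ for which $s_w(S')$ is least.
Near $S\cup\{z(s_0)\}$, the configurations in which all edges of $G_\kappa$ have length $1$ are parametrized, up to rigid motions, by the pairs $(S',s)\in W\times\R$.
By Lemma~\ref{local}(b), the functions $\norm{z(s)-w}^2$, $w\in\sigma$, have independent differentials on $W\times\R$ at $(S,s_0)$.
These differentials are nonzero multiples of the forms $ds-ds_w$.
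Therefore $(s_w)_{w\in\sigma}$ defines a submersion from a neighbourhood of $S$ to $\R^\sigma/\R\one$, and this gives the required chart at $S$.
Thus $W$ is a $\Delta(\kappa)$-manifold, and Lemma~\ref{glue} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{goodcorner}]
Let $F$ be a face that is not a quadrilateral.
If $F$ is the annulus and its boundary walks have length $4$, then each of its corners has exactly one chord.
So suppose that $F$ has a boundary walk of length at least $6$.

This walk has three consecutive vertices that it visits only once.
This is clear if it is a cycle.
Otherwise take a shortest stretch between two visits to the same vertex.
It has length at least $4$, since $\widetilde G$ is bipartite and has no vertex of degree $1$.
Its inner vertices are distinct, and they do not occur elsewhere, because a face of a connected plane graph cannot visit two vertices $x$, $y$ in the order $x,y,x,y$.
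We may therefore write the walk as
\[c,a_0,c_1,a_1,c_2,\dots,c_m,a_m\qquad(m\geq2),\]
where $c_1$, $a_1$, $c_2$ occur only once.
Let $\kappa=(a_0,c,a_m)$.

If $F$ is a disc, the chords correspond to the visits $a_i$ to vertices other than $a_0$ and $a_m$, and any chords with distinct ends form a simplex.
Hence $\Delta(\kappa)$ is a cone whose apex is the chord to $a_1$.

If $F$ is the annulus, we view the chords in the M\"obius band $F'/\pm$.
For each visit $a_i$ as above there are two chords, both separating: $L_i$ cuts off a disc with $c_1,\dots,c_i$ on its boundary, and $R_i$ a disc with $c_{i+1},\dots,c_m$ on its boundary.
For each visit $c_j$ there is one nonseparating chord $E_j$, which on the sphere joins $z$ to $-c_j$.
Two chords are incompatible if they end at the same vertex, or if they are one of the pairs
\[L_i,E_j\ \ (j\leq i),\qquad R_i,E_j\ \ (j>i),\qquad L_i,R_j\ \ (j\leq i).\]
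Any set of chords without such a pair can be drawn, in a unique way.
Indeed, its separating chords leave a smaller M\"obius band, and cutting this along one $E_j$ gives a disc, in which the other nonseparating chords are noncrossing diagonals from the two copies of $z$.

Since $a_1$ and $c_1$ occur only once, $L_1$ is incompatible only with $E_1$ and $R_1$, and $E_1$ only with $L_1$.
For $i\geq2$, the chord $L_i$ is incompatible with both $E_1$ and $R_1$, so its link is a cone with apex $L_1$.
Delete these $L_i$ one by one.
The link of $R_1$ is a cone with apex $E_1$, so we may delete $R_1$ too.
As $c_2$ occurs only once, what remains is a cone with apex $E_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flips}]
A shortest odd cycle lifts to a $2k$-cycle, which bounds a quadrangulated disc $D$ on the sphere.
In each quadrilateral of $D$, join the midpoints of opposite sides.
The resulting curves in $D$ are its \define{strands}.
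The inner regions into which they divide $D$ correspond to the inner vertices, and the number of sides of a region is the degree of the vertex.
Flipping an inner vertex is the \define{triangle move}, in which one side of a triangular region is pushed over the opposite crossing.
The strands are \define{reduced} if none is closed, none crosses itself, and no two cross more than once.
We use two classical facts, for which see \cite{CIM}.
\begin{itemize}
\item If the strands are not reduced, then some sequence of triangle moves produces an inner region with at most two sides (Steinitz; see also \cite[\S13.1]{GrunbaumBook}).
\item Any two reduced systems that pair up the boundary edges in the same way are connected by triangle moves (a form of Ringel's theorem \cite{Ringel}).
\end{itemize}
We can follow any sequence of triangle moves by flips until a vertex of degree $2$ appears.
By the first fact we may therefore assume that the strands are reduced.

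We claim that each strand joins opposite edges of $\partial D$.
If not, choose a strand and one of its sides so that the number $m$ of boundary edges strictly between its ends on that side is least.
Then $m\leq k-2$.
No strand has both ends among these $m$ edges, so the chosen strand has exactly $m$ crossings and passes through $m$ quadrilaterals.
Along its other side runs a walk of length $m$ between two vertices that are $m+2\leq k$ steps apart on $\partial D$.
This gives a walk of length $k-2$ from a vertex to its antipode, contradicting the odd girth.

The strands of $Q_k$ are also reduced and join opposite edges.
This holds inside each $F_j$, by induction from $j=2$.
Indeed, the quadrilaterals of $F_j\setminus F_{j-1}$ carry one strand from $v_{-1}v_0$ to the opposite edge $v_{j-1}v_j$.
For $0\leq i\leq j-2$, the strand from $v_iv_{i+1}$ crosses it once and enters $F_{j-1}$ at $w_iw_{i+1}$, which is opposite to $v_{i+j}v_{i+j+1}$.
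The lemma now follows from the second fact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{symmetric}]
The type is a quadrangulation $Q$.
Its symmetry group $\Gamma$ acts smoothly on $\M(Q)$ by relabelling, followed by a reflection where necessary, and we have to find a fixed point.
The function
\[\sum_{x\neq y}\frac{1}{\norm{x-y}^{2}}+\sum_{\substack{x\neq y\\ xy\text{ not an edge}}}\frac{1}{1-\norm{x-y}^2}\]
on $\M(Q)$ is smooth, invariant and proper.
Being semialgebraic, it has finitely many critical values.
A high sublevel set is therefore a compact invariant manifold and a deformation retract of $\M(Q)$, hence contractible by Theorem~\ref{maintheorem}.
By Smith theory and the Lefschetz formula (see \cite{Oliver}), a smooth action of $\Gamma$ on a compact contractible manifold has a fixed point whenever there are subgroups $P\trianglelefteq H\trianglelefteq\Gamma$ with $P$ and $\Gamma/H$ of prime power order and $H/P$ cyclic.

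Each symmetry gives two automorphisms of the spherical map $\widetilde Q$.
They differ by the antipodal map, so exactly one preserves orientation.
In this way $\Gamma$ acts on the sphere, up to conjugation by a homeomorphism, as a finite group of rotations.
The cyclic and dihedral groups, $A_4$ and $S_4$ all have subgroups as above, so it remains to exclude the icosahedral group $A_5$.
Having no subgroup of index $2$, it would preserve the colours.
The two poles of a rotation of order $3$ must be vertices, since all faces are quadrilaterals.
They are antipodal, since the rotation commutes with the antipodal map, and so they have different colours.
However, the icosahedral group contains a half-turn that exchanges these poles, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
J.~A. Barmak and E.~G. Minian, \emph{Strong homotopy types, nerves and collapses}, Discrete Comput. Geom. \textbf{47} (2012), 301--328.

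\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Brown}
M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) \textbf{75} (1962), 331--341.

\bibitem{CKS}
J.~S. Calcut, H.~C. King, and L.~C. Siebenmann, \emph{Connected sum at infinity and Cantrell--Stallings hyperplane unknotting}, Rocky Mountain J. Math. \textbf{42} (2012), 1803--1862; arXiv:1010.2707.

\bibitem{Cantrell}
J.~C. Cantrell, \emph{Separation of the $n$-sphere by an $(n-1)$-sphere}, Trans. Amer. Math. Soc. \textbf{108} (1963), 185--194.

\bibitem{CIM}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. \textbf{283} (1998), 115--150.

\bibitem{Damasdi}
G.~Dam\'asdi, \emph{Geometric realizations with strong self-duality. Part II: Diameter graphs, Reuleaux polyhedra, and thrackles}, arXiv:2610.06340, 2026.

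\bibitem{Grunbaum}
B.~Gr\"unbaum, \emph{A proof of V\'azsonyi's conjecture}, Bull. Res. Council Israel Sect. A \textbf{6} (1956), 77--78.

\bibitem{GrunbaumBook}
B.~Gr\"unbaum, \emph{Convex polytopes}, second ed., Springer, New York, 2003.

\bibitem{Heppes}
A.~Heppes, \emph{Beweis einer Vermutung von A. V\'azsonyi}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956), 463--466.

\bibitem{KMP}
Y.~S. Kupitz, H.~Martini, and M.~A. Perles, \emph{Ball polytopes and the V\'azsonyi problem}, Acta Math. Hungar. \textbf{126} (2010), 99--163.

\bibitem{Mani}
P.~Mani, \emph{Automorphismen von polyedrischen Graphen}, Math. Ann. \textbf{192} (1971), 279--303.

\bibitem{MPRR}
L.~Montejano, E.~Pauli, M.~Raggi, and E.~Rold\'an-Pensado, \emph{The graphs behind Reuleaux polyhedra}, Discrete Comput. Geom. \textbf{64} (2020), 1013--1022.

\bibitem{Oliver}
R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

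\bibitem{RG}
J.~Richter-Gebert, \emph{Realization spaces of polytopes}, Lecture Notes in Math., vol. 1643, Springer, Berlin, 1996.

\bibitem{Ringel}
G.~Ringel, \emph{\"Uber Geraden in allgemeiner Lage}, Elem. Math. \textbf{12} (1957), 75--82.

\bibitem{Str}
S.~Straszewicz, \emph{Sur un probl\`eme g\'eom\'etrique de P. Erd\H{o}s}, Bull. Acad. Polon. Sci. Cl. III \textbf{5} (1957), 39--40.

\bibitem{Swanepoel}
K.~J. Swanepoel, \emph{A new proof of V\'azsonyi's conjecture}, J. Combin. Theory Ser. A \textbf{115} (2008), 888--892; arXiv:0705.0606.

\end{thebibliography}

\end{document}
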